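\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmIntr}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\pt}{{\rm pt}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Th}{\operatorname{Th}}

\begin{document}

\title[Projective spaces and the stable Hopf element]{On the twisted cohomology of projective spaces for theories with invertible stable Hopf element}
\author{Claude}
\date{Autonomous unpublished manuscript}


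\begin{abstract}
We give a short proof of A.~Ananyevskiy's computation of the twisted cohomology of projective spaces for representable theories with inverted stable Hopf element. The Hopf map is the projection from the complement to the zero section both for $\struct(-1)$ and for $\struct(1)$. This makes the vanishing of twisted cohomology of the projective line $2$-periodic in the degree of the twist, and the whole theorem follows by localization. No matrix homotopies and no relations between maps of motivic spheres are needed.
\end{abstract}

\maketitle

\section{Introduction}

Witt groups do not obey the usual projective bundle formula. Their value on $\Proj^n$ is governed by the parity of $n$ and the parity of the degree of the twist \cite{Ar80,G01,Ne09b}. A.~Ananyevskiy \cite{An16} discovered that every representable cohomology theory $A^{*,*}(-)$ behaves in the same way once the stable Hopf element $\eta$ is inverted. Writing $A^{*,*}_\eta(-)=A^{*,*}(-)[\eta^{-1}]$, he obtained the following two results.

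\begin{thmIntr}
For a commutative ring $T$-spectrum $A$ and a smooth variety $X$ there are isomorphisms
\[
A^{*,*}_\eta(\Proj^{2m}_X)\cong A^{*,*}_\eta(X),\qquad
A^{*,*}_\eta(\Proj^{2m-1}_X)\cong A^{*,*}_\eta(X)\oplus A^{*-4m+1,*-2m}_\eta(X).
\]
\end{thmIntr}

\begin{thmIntr}
For $A$ and $X$ as above, the embedding $i\colon X\to\Proj^{2m}_X$ determined by a rational point of $\Proj^{2m}$ induces an isomorphism
\[
i_A\colon A^{*,*}_\eta(X;\ominus T_X)\xrightarrow{\simeq} A^{*+4m,*+2m}_\eta(\Proj^{2m}_X;\ominus T_{\Proj^{2m}_X}).
\]
\end{thmIntr}

The second theorem is the basis of his construction of projective push-forwards. His general result \cite[Theorems~4.6 and~5.5]{An16} describes the cohomology of $\Proj^n_X$ twisted by formal differences of vector bundles coming from $X$ and from $\Proj^n$. We reprove it in full as Theorem~\ref{t:main} and deduce the two statements above in Corollaries~\ref{c:untwisted} and~\ref{c:push}. The base field is arbitrary, and the ring structure on $A$ is not needed.

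The difficulty is to explain why only parity matters. In \cite{An16} this is done by identifying the projection $\A^{2m}-0\to\Proj^{2m-1}/\Proj^{2m-2}$ with a suspension of the Hopf map. The identification uses homotopies through elementary matrices, the triviality of the action of squares of units on $T$, and a comparison of several models of motivic spheres \cite[Lemmas~2.4, 4.1 and~4.2]{An16}. One induction then gives the untwisted theorem, from which the twisted case of $\Proj^1$ is extracted, and a second induction gives the twisted theorem.

O.~Haution \cite[\S4.1]{Ha23} lifted the computation to the $\eta$-periodic stable homotopy category over a general base. In his paper parity is accounted for by a general theorem on cancelling squares of line bundles in $\eta$-periodic Thom spaces. That theorem comes from a splitting and descent result for $\mathbb{G}_m$-torsors, which again rests on elementary matrices, squares of units and an explicit factorization of the Hopf map \cite[\S\S2--3]{Ha23}.

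We replace these arguments by the following one. Let $h_d$ be the cohomology of $\Proj^1$ with a twist of degree $d$. It depends only on $d$, because $\widetilde K_0(\Proj^1)=\mathbb{Z}$. Removing the zero section from either $\struct(-1)$ or $\struct(1)$ leaves the Hopf map $H\colon\A^2-0\to\Proj^1$, so the two localization sequences give
\[
h_{d-1}=0\iff H\text{ induces an isomorphism for the twist }\struct(d)\iff h_{d+1}=0.
\]
For $d=0$ the middle condition holds because $\eta$ is inverted. Hence $h_d=0$ for every odd $d$. Removing a line from $\Proj^n$ now lowers $n$ by two, and this single induction yields the theorem. The untwisted computation is a corollary, and $H$ is the only map of spheres that has to be recognized.

The ingredients are known. The twisted groups, the use of complementary linear subspaces (cf.\ \cite{Ne09b}), the reduction to a line and the deduction of case IIa) from case Ia) are taken from \cite{An16}; see also \cite[\S4.1]{Ha23}. Both $K_0(\Proj^1)$ and the invariance of twisted cohomology under dualization appear in \cite{An16}, where they are applied after the untwisted theorem has been proved. The identification of a punctured line bundle with its punctured dual can be found in \cite[Lemma~4.1]{An20}. A similar interplay between duality and $K_0$ occurs in O.~R\"ondigs's work on curves \cite{Ro10}, and the topological prototype is the periodicity of stunted projective spaces in M.~Atiyah's treatment \cite{At61}. Our contribution is the observation that on $\Proj^1$ these formal facts already suffice, so that the homotopical computations described above can be omitted. We also obtain the splitting in case Ib) simply by restricting from $\Proj^{n+1}$.

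Section~2 lists the classical results that we quote. Section~3 sets up twisted cohomology, treating vector bundles and formal differences together. The theorem is proved in Section~4 and applied to push-forwards in Section~5. No result of \cite{An16} or \cite{Ha23} is used in the proofs.

\section{Preliminaries on motivic homotopy theory and $K_0$}

In this section we fix the notation and state the results taken from the literature. We work over a field $k$, put $\pt=\Spec k$ and $T=\A^1/(\A^1-0)$, and write $\Th(F)=F/(F-Y)$ for the Thom space of a vector bundle $F$ over $Y$. Connected components can be treated separately, so varieties are assumed to be connected.

\begin{definition}
Let $H\colon\A^{n+1}-0\to\Proj^n$ be the tautological projection. For $n=1$, with the base points $(1,1)$ and $[1:1]$, it is the \textit{Hopf map} $S^{3,2}\to S^{2,1}$. Its stable class is the \textit{stable Hopf element} $\eta\in\SSp^{-1,-1}(\pt)$. For a $T$-spectrum $A$ and a pointed motivic space $M$ put
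\[
A^{p,q}(M)=\operatorname{Hom}_{\mathcal{SH}(k)}(\Sigma^\infty_TM,\Sigma^{p,q}A),\qquad A^{*,*}_\eta(M)=A^{*,*}(M)[\eta^{-1}].
\]
The pull-back along a morphism $f$ is denoted by $f^A$. The spectrum $A$ is fixed from now on.
\end{definition}

Localization is exact, so $A_\eta^{*,*}(-)$ takes cofiber sequences to long exact sequences. The only consequence of inverting $\eta$ that we use is that
\begin{equation}\label{e:hopf}
(\id\wedge H_+)^A\colon A^{*,*}_\eta(M\wedge\Proj^1_+)\xrightarrow{\simeq}A^{*,*}_\eta(M\wedge(\A^2-0)_+)
\end{equation}
is an isomorphism for every $M$. Indeed, $H_+$ has the same cone as $H$, and $(\id\wedge H)^A$ is multiplication by $\eta$ up to suspension isomorphisms.

By an \textit{affine bundle} we mean a torsor under a vector bundle. We use the following facts about a smooth variety $Y$.
\begin{itemize}
\item[(a)] \textit{Homotopy invariance} \cite[\S3.2]{MV99}: an affine bundle $\pi\colon Y'\to Y$ is a motivic weak equivalence. Hence so is $\Th(\pi^*F)\to\Th(F)$ for every vector bundle $F$ over $Y$.
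\item[(b)] \textit{Purity} \cite[\S3, Theorem~2.23]{MV99}: for a smooth closed subvariety $Z\subset Y$ with normal bundle $N_Z$ there is a canonical equivalence $Y/(Y-Z)\simeq\Th(N_Z)$.
\item[(c)] \textit{Jouanolou's device} \cite[\S4]{We89}: there is an affine bundle over $Y$ whose total space is affine.
\item[(d)] \textit{Grothendieck groups} \cite[\S7, Proposition~4.1 and \S8, Theorem~2.1]{Q73}: an affine bundle over $Y$ induces an isomorphism on $K_0$, and the classes of $\struct,\struct(-1),\dots,\struct(-n)$ form a basis of $K_0(\Proj^n)$.
\end{itemize}
Put $\widetilde K_0(Y)=K_0(Y)/\mathbb{Z}[\struct_Y]$. By (d), the map $\deg\det\colon\widetilde K_0(\Proj^1)\to\mathbb{Z}$ is bijective and the restriction $\widetilde K_0(\Proj^{n+1})\to\widetilde K_0(\Proj^n)$ is surjective.

\section{Cohomology twisted by a virtual vector bundle}

This section contains the definition of twisted cohomology and three standard properties of it. The element $\eta$ plays no role here.

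\begin{definition}
A \textit{twist} on a smooth variety $Y$ is a pair $\xi=(\widetilde Y,F)$, where $\widetilde Y\to Y$ is an affine bundle and $F$ is a vector bundle over $\widetilde Y$. Put
\[
A^{*,*}_\eta(Y;\xi)=A_\eta^{*+2r,*+r}(\Th(F)),\qquad r=\rank F.
\]
The \textit{class} $[\xi]\in\widetilde K_0(Y)\cong\widetilde K_0(\widetilde Y)$ is the class of $F$. The sum of two twists is formed over the fiber product of their affine bundles. Twists pull back along morphisms $Y'\to Y$, and we often keep the letter $\xi$ for the pull-back.
\end{definition}

A vector bundle over $Y$ is a twist with $\widetilde Y=Y$. For a formal difference $E'\ominus E$ one takes $\widetilde Y$ affine and $F=E'\oplus\overline E$, where $E\oplus\overline E$ is trivial over $\widetilde Y$. This twist has class $[E']-[E]$, so every element of $\widetilde K_0(Y)$ is the class of a twist. In these two cases we recover the groups of \cite[Definitions~3.1 and~5.1]{An16}. Our results hold for every choice of $\widetilde Y$ and $\overline E$.

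\begin{lemma}\label{l:formal}
Let $\xi$ be a twist on a smooth variety $Y$.
\begin{enumerate}
\item A smooth closed subvariety $i\colon Z\to Y$ of codimension $c$ gives a long exact sequence
\[
\dots\to A_\eta^{*-2c,*-c}(Z;\xi\oplus N_Z)\xrightarrow{i_A}A_\eta^{*,*}(Y;\xi)\to A_\eta^{*,*}(Y-Z;\xi)\to\dots
\]
\item If $[\xi]=[\xi_1]$, then for smooth varieties $Y'$ mapping to $Y$ there are isomorphisms $A_\eta^{*,*}(Y';\xi)\cong A_\eta^{*,*}(Y';\xi_1)$ that commute with pull-backs over $Y$.
\item If $\pi\colon Y\to Z$ is a vector bundle and $s$ is any section of it, then the pull-back $s^A\colon A_\eta^{*,*}(Y;\xi)\to A_\eta^{*,*}(Z;s^*\xi)$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\xi=(\widetilde Y,F)$.

(1) Let $\widetilde Z\subset\widetilde Y$ be the preimage of $Z$. The cofiber of $\Th(F|_{\widetilde Y-\widetilde Z})\to\Th(F)$ is $F/(F-\widetilde Z)$, and purity identifies it with the Thom space of $F\oplus N_Z$ over $\widetilde Z$. The resulting homomorphism $i_A$ is, by definition, the \textit{push-forward map}.

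(2) Write $\xi_1=(\widetilde Y_1,F_1)$ and choose an affine bundle $W\to\widetilde Y\times_Y\widetilde Y_1$ with $W$ affine. By (a), pulling $F$ and $F_1$ back to $W$ does not change the cohomology of their Thom spaces. Over the affine variety $W$ they have the same class in $\widetilde K_0$, so they become isomorphic after adding trivial summands. A trivial line summand smashes the Thom space with $T$, which is compensated by the shift in the grading. All these choices pull back along $Y'\to Y$.

(3) By (d) we have $[\xi]=[\pi^*s^*\xi]$, so (2) lets us assume that $\xi$ is pulled back from $Z$. Then $\pi^A$ is an isomorphism by (a), and $s^A\pi^A=\id$.
\end{proof}

\section{Twisted cohomology of projective spaces}

We now prove the main theorem. Fix a smooth variety $X$, let $p_1\colon\Proj^n_X\to X$ and $p_2\colon\Proj^n_X\to\Proj^n$ be the projections, and abbreviate
\[
h^{*,*}(Y;\xi)=A^{*,*}_\eta(X\times Y;\xi).
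\]
We assume $n\ge1$, since there is nothing to prove for $\Proj^0$.

\begin{definition}
A twist $\xi$ on $\Proj^n_X$ is \textit{of degree $d$} if $[\xi]=p_1^*v+p_2^*e$ for some $v\in\widetilde K_0(X)$ and $e\in\widetilde K_0(\Proj^n)$ with $\deg\det e=d$.
\end{definition}

For instance, let $V$ and $E$ be vector bundles, or formal differences of vector bundles, over $X$ and $\Proj^n$. Then $p_1^*V\oplus p_2^*E$ is of degree $\deg\det E$. Restriction to a linear subspace of positive dimension preserves the degree.

\begin{lemma}\label{l:sign}
For a twist $\xi$ on $\Proj^n_X$ the following conditions are equivalent.
\begin{enumerate}
\item $h^{*,*}(\Proj^n;\xi\oplus\struct(-1))=0$.
\item $H^A\colon h^{*,*}(\Proj^n;\xi)\to h^{*,*}(\A^{n+1}-0;\xi)$ is an isomorphism.
\item $h^{*,*}(\Proj^n;\xi\oplus\struct(1))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
As a variety over $\Proj^n$, the complement to the zero section of $\struct(-1)$ is $H\colon\A^{n+1}-0\to\Proj^n$. The same holds for $\struct(1)$: a nonzero vector of a line corresponds to the functional that takes the value $1$ on it. Apply Lemma~\ref{l:formal}(1) to the two zero sections. By homotopy invariance we get, for either sign, a long exact sequence
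\[
\dots\to h^{*-2,*-1}(\Proj^n;\xi\oplus\struct(\pm1))\to h^{*,*}(\Proj^n;\xi)\xrightarrow{H^A}h^{*,*}(\A^{n+1}-0;\xi)\to\dots
\]
Thus each of (1) and (3) is equivalent to (2).
\end{proof}

\begin{lemma}\label{l:line}
If $\xi$ is a twist of odd degree on $\Proj^1_X$, then $h^{*,*}(\Proj^1;\xi)=0$.
\end{lemma}
\begin{proof}
Write $[\xi]=p_1^*v+p_2^*e$, choose a twist $\nu=(\widetilde X,F)$ on $X$ of class $v$, and put
\[
h_d=h^{*,*}(\Proj^1;p_1^*\nu\oplus\struct(d)),\qquad d\in\mathbb{Z}.
\]
An element of $\widetilde K_0(\Proj^1)$ is determined by its degree. So by Lemma~\ref{l:formal}(2) it suffices to show that $h_d=0$ for odd $d$.

For the twist $p_1^*\nu$, condition (2) of Lemma~\ref{l:sign} is the isomorphism \eqref{e:hopf} with $M=\Th(F)$. Hence $h_1=0$. Next, $\struct(d)\oplus\struct(\pm1)$ and $\struct(d\pm1)$ have the same class in $\widetilde K_0(\Proj^1)$. Therefore Lemma~\ref{l:sign} for the twist $p_1^*\nu\oplus\struct(d)$ gives
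\[
h_{d-1}=0\iff h_{d+1}=0
\]
for every $d\in\mathbb{Z}$, and the vanishing spreads from $h_1$ to all odd degrees.
\end{proof}

The cases of the theorem are labelled as in \cite[Theorem~4.6]{An16}.

\begin{theorem}\label{t:main}
Let $A$ be a $T$-spectrum, $X$ a smooth variety and $\xi$ a twist of degree $d$ on $\Proj^n_X$. For a rational point $a\in\Proj^n$ let $i\colon X\to\Proj^n_X$ be the corresponding section and let $N_i$ be its normal bundle.
\begin{itemize}
\item[Ia)] For $n$ odd and $d$ odd, $A^{*,*}_\eta(\Proj^n_X;\xi)=0$.
\item[Ib)] For $n$ odd and $d$ even, the following sequence is split exact:
\[
0\to A_\eta^{*-2n,*-n}(X;i^*\xi\oplus N_i)\xrightarrow{i_A}A_\eta^{*,*}(\Proj^n_X;\xi)\xrightarrow{i^A}A_\eta^{*,*}(X;i^*\xi)\to0.
\]
\item[IIa)] For $n$ even and $d$ odd, the push-forward is an isomorphism
\[
i_A\colon A_\eta^{*-2n,*-n}(X;i^*\xi\oplus N_i)\xrightarrow{\simeq}A_\eta^{*,*}(\Proj^n_X;\xi).
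\]
\item[IIb)] For $n$ even and $d$ even, the pull-back is an isomorphism
\[
i^A\colon A_\eta^{*,*}(\Proj^n_X;\xi)\xrightarrow{\simeq}A_\eta^{*,*}(X;i^*\xi).
\]
\end{itemize}
\end{theorem}
\begin{proof}
Let $P,Q\subset\Proj^n$ be disjoint nonempty linear subspaces with $\dim P+\dim Q=n-1$, and let $c$ be the codimension of $P$. Then $N_P\cong\struct_P(1)^{\oplus c}$, and projection from $P$ makes $\Proj^n-P$ a vector bundle with zero section $Q$. Parts (1) and (3) of Lemma~\ref{l:formal} give a long exact sequence
\begin{equation}\label{e:PQ}
\dots\to h^{*-2c,*-c}(P;\xi\oplus N_P)\to h^{*,*}(\Proj^n;\xi)\xrightarrow{\rho}h^{*,*}(Q;\xi)\to\dots
\end{equation}
Here $\rho$ is the restriction, and the preceding map is the push-forward.

\textbf{Ia) and IIb).} In these cases $n+d$ is even. If $n\ge2$, take $Q$ of codimension two passing through $a$, and take for $P$ a line that misses $Q$. The twist $\xi\oplus N_P$ is of odd degree $d+n-1$, so $\rho$ is an isomorphism by Lemma~\ref{l:line}. Replace $\Proj^n$ by $Q\cong\Proj^{n-2}$ and repeat. For even $n$ we arrive at the point $a$, which proves IIb). For odd $n$ we arrive at a line, and Lemma~\ref{l:line} proves Ia).

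\textbf{IIa).} Take $P=\{a\}$ and a hyperplane $Q$ that misses $a$. Then $h^{*,*}(Q;\xi)=0$ by Ia), and \eqref{e:PQ} shows that $i_A$ is an isomorphism.

\textbf{Ib).} Take the same $P$ and $Q$, a rational point $b\in Q$, and a morphism $\A^1\to\Proj^n$ sending $0$ to $a$ and $1$ to $b$. We have restriction isomorphisms
\[
h^{*,*}(Q;\xi)\xrightarrow{\simeq}h^{*,*}(b;\xi)\xleftarrow{\simeq}h^{*,*}(\A^1;\xi)\xrightarrow{\simeq}h^{*,*}(a;\xi).
\]
The first comes from IIb), or is the identity if $n=1$, and the other two come from Lemma~\ref{l:formal}(3). They commute with the restrictions from $\Proj^n$, so $\rho$ may be replaced by $i^A$ in \eqref{e:PQ}.

It remains to find a right inverse to $i^A$. Embed $\Proj^n$ into $\Proj^{n+1}$ as a hyperplane. The map $\widetilde K_0(\Proj^{n+1})\to\widetilde K_0(\Proj^n)$ is onto, so for this purpose Lemma~\ref{l:formal}(2) lets us assume that $\xi$ is the restriction of a twist of degree $d$ on $\Proj^{n+1}_X$. Then the composition
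\[
h^{*,*}(\Proj^{n+1};\xi)\to h^{*,*}(\Proj^n;\xi)\xrightarrow{i^A}h^{*,*}(a;\xi)
\]
is an isomorphism by IIb). Hence $i^A$ is a split surjection.
\end{proof}

\begin{remark}
For $\xi=p_1^*V\oplus p_2^*E$, both $i^*\xi$ and $i^*\xi\oplus N_i$ have class $[V]$. By Lemma~\ref{l:formal}(2) they can be replaced by $V$ in the theorem, which gives the formulas of \cite[Corollary~4.7]{An16}.
\end{remark}

We next deduce the untwisted theorem in the precise form of \cite[Theorem~4.3]{An16}.

\begin{corollary}\label{c:untwisted}
Let $A$ be a $T$-spectrum and $X$ a smooth variety.
\begin{enumerate}
\item The pull-back $p_1^A\colon A^{*,*}_\eta(X)\to A^{*,*}_\eta(\Proj^{2m}_X)$ is an isomorphism.
\item The pull-back $H^A\colon A^{*,*}_\eta(\Proj^{2m-1}_X)\to A^{*,*}_\eta(X\times(\A^{2m}-0))$ is an isomorphism. Every section $s$ of $X\times(\A^{2m}-0)\to X$ determines an isomorphism
\[
A^{*,*}_\eta(\Proj^{2m-1}_X)\cong A^{*,*}_\eta(X)\oplus A_\eta^{*-4m+1,*-2m}(X).
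\]
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion follows from IIb) with the zero twist, because $i^Ap_1^A=\id$. By Ia) we have $h^{*,*}(\Proj^{2m-1};\struct(1))=0$, so $H^A$ is an isomorphism by Lemma~\ref{l:sign}. Finally, Lemma~\ref{l:formal} applied to the zero section of $\A^{2m}_X$ gives a long exact sequence
\[
\dots\to A_\eta^{*,*}(X)\to A_\eta^{*,*}(X\times(\A^{2m}-0))\xrightarrow{\partial}A_\eta^{*-4m+1,*-2m}(X)\to\dots
\]
The map preceding $\partial$ is the pull-back along the projection, and $s^A$ is a left inverse to it. Hence $(s^A,\partial)\circ H^A$ is the required isomorphism.
\end{proof}

\section{Push-forwards along projections}

We finish with the isomorphism on which projective push-forwards are built. Let $\mathcal V$ be a formal difference of vector bundles over $X$, let $i\colon X\to\Proj^{2m}_X$ be given by a rational point, and put $\xi=p_1^*\mathcal V\ominus T_{\Proj^{2m}_X}$. The twists $\mathcal V\ominus T_X$ and $i^*\xi\oplus N_i$ have the same class. The push-forward of \cite[Definition~5.4]{An16} is a particular isomorphism between the corresponding cohomology groups, followed by the map $i_A$ of Lemma~\ref{l:formal}(1). The choice of that isomorphism does not affect the next statement.

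\begin{corollary}\label{c:push}
In this notation the push-forward is an isomorphism
\[
i_A\colon A_\eta^{*,*}(X;\mathcal V\ominus T_X)\xrightarrow{\simeq}A_\eta^{*+4m,*+2m}(\Proj^{2m}_X;p_1^*\mathcal V\ominus T_{\Proj^{2m}_X}).
\]
\end{corollary}
\begin{proof}
We have $[\xi]=p_1^*([\mathcal V]-[T_X])-p_2^*[T_{\Proj^{2m}}]$ and $\det T_{\Proj^{2m}}\cong\struct(2m+1)$. Thus $\xi$ is of odd degree, and case IIa) of Theorem~\ref{t:main} applies.
\end{proof}

\begin{remark}
In \cite[\S6]{An16}, following A.~Nenashev \cite{Ne09a}, the push-forward along $\Proj^{2m}_X\to X$ is defined as the inverse of this isomorphism. A general projective morphism is then factored into a closed embedding and a projection. That construction applies unchanged, and we do not revisit its formal properties.
\end{remark}

\end{document}
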